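\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\on}{\operatorname}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cU}{\mathcal{U}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cX}{\mathcal{X}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Gr}{\on{Gr}}\newcommand{\supp}{\on{supp}}\newcommand{\dlog}{\on{dlog}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Mirror symmetry for cluster varieties of arbitrary rank]{Mirror symmetry for cluster varieties of arbitrary rank via $p$-adic specialization}
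\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Langlands dual cluster varieties with sink-recurrent exchange matrix and generic parameters have mirror orbifold Hodge numbers. The result holds in every skew-symmetrizable type and requires no hypothesis on the rank. Monodromy eigenspaces on one side correspond to twisted sectors on the other. In the symplectic case the symmetry takes the form found by Hausel and Thaddeus for Higgs bundles.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Topological mirror symmetry and Langlands duality}
Hausel and Thaddeus \cite{HT} proposed that Langlands duality produces mirror pairs, and that this can be seen on Hodge numbers. Their conjecture for $\on{SL}_n$- and $\on{PGL}_n$-Higgs bundles was proved by Groechenig, Wyss and Ziegler \cite{GWZ} using $p$-adic integration, and again by Maulik and Shen \cite{MS}. S.~Shen \cite{Sh} carried the $p$-adic argument over to parabolic Higgs bundles with generic weights. These moduli spaces are special in two ways. Their cohomology is pure, so counting points is enough. They are also holomorphic symplectic when the twist is canonical, so the usual reflection of the Hodge diamond appears as an equality.

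Cluster varieties are a second source of Langlands dual pairs. They include many moduli spaces of local systems and Stokes data, and in general they have neither of these two properties. Fock and Goncharov \cite{FG} attach to an exchange matrix a variety $\cA$ and a Langlands dual $\cX^\vee$, which are expected to be mirror log Calabi--Yau varieties \cite{GHK,GHKK}. For a smooth Deligne--Mumford stack $\cU$ with integral ages, put
\[
H^j_{\rm orb}(\cU)=\bigoplus_Z H^{j-2\alpha(Z)}(Z,\C)(-\alpha(Z)),\qquad h^{r,s}(\cU)=\dim\Gr_F^rH^{r+s}_{\rm orb}(\cU),
\]
where $Z$ runs over the components of the inertia stack and $\alpha(Z)$ is the age. For a mirror pair of dimension $n$, the predicted relation is $h^{r,s}(\cU)=h^{n-r,s}(\cU^\vee)$; see \cite{HKP}.

Much is known when the extended exchange matrix has \emph{full rank}. Lam and Speyer \cite{LS} proved the curious Lefschetz theorem for full rank cluster varieties with the Louise property. For full rank sink-recurrent cluster varieties, Hu and Shende \cite{HS1} proved homological mirror symmetry, following work of Gammage and Le \cite{GL} on truncated cluster varieties. An equivariant version for other choices of frozen variables is given in \cite{HS2}. The closest result to ours is the motivic mirror theorem of Liu and Liu \cite{LL}, also for full rank sink-recurrent seeds. We claim no novelty for our statements in the full rank case.

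\subsection{Mirror symmetry in arbitrary rank}
The full rank hypothesis excludes, for example, every cluster algebra with an odd number of mutable variables and no frozen ones. It also removes the parameters that mirror symmetry should exchange. When the rank drops, $\cA$ has deformations $\cA_c$, obtained by inserting constants $c_k\in\C^\times$ into the exchange relations. At the same time $\cX^\vee$ becomes an Artin stack, with separated models $\cX^\vee_\theta$ depending on a stability parameter $\theta$. This parameter plays the role of the parabolic weights in \cite{Sh}.

The class of sink-recurrent matrices is recalled in Definition \ref{def: sink}. It contains all acyclic matrices and the exchange matrices of braid varieties and open Richardson varieties \cite{GLSS,GLS}.

\begin{theorem}[cf. Theorem \ref{thm: main} and Example \ref{ex: FG}]\label{thm: intro}
Let $\widetilde B$ be an extended exchange matrix with $n$ rows, of any rank, whose principal part is skew-symmetrizable and sink-recurrent. For general $c$ and generic $\theta$,
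\[
h^{r,s}(\cA_c)=h^{n-r,s}(\cX^\vee_\theta)\qquad\text{for all } r,s.
\]
\end{theorem}

For instance, in type $A_3$ without frozen variables the non-zero Hodge numbers are
\[
\cA_c:\ h^{0,0}=h^{2,0}=h^{3,0}=h^{2,1}=1,\qquad \cX_\theta^\vee:\ h^{3,0}=h^{1,0}=h^{0,0}=h^{1,1}=1.
\]
Neither side has the curious Lefschetz symmetry, and the Betti numbers differ. Yet both sides have the $E$-polynomial of $\mathbb A^3\setminus\{0\}$. The classes coming from $c$ and $\theta$ cancel in a point count, so $p$-adic integration cannot detect them.

We deduce Theorem \ref{thm: intro} from a self-dual statement. A \emph{cluster datum} $D$ is an analogue of a root datum, built from two linear maps $v$ and $m$. It defines smooth Deligne--Mumford stacks $\cU_c(D)$, among which are $\cA_c$, $\cX_\theta$ and their symplectic reductions. Their Hodge numbers split as $h^{r,s}=\sum h^{r,s}_{\gamma,\kappa}$, where $\gamma$ labels a twisted sector and $\kappa$ a character of the monodromy in $c$.

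\begin{theorem}[cf. Theorems \ref{thm: main} and \ref{thm: symplectic}]
Let $D$ be a sink-recurrent cluster datum of dimension $n$, and let $\theta$ be generic.

(a) We have $h^{r,s}_{\gamma,\kappa}(D)=h^{n-r,s}_{\kappa,\gamma}(D^\vee)$.

(b) If $\ker v=\ker m$, then also $h^{r,s}_{\gamma,\kappa}(D)=h^{r,s}_{\kappa,\gamma}(D^\vee)$.
\end{theorem}

Part (b) covers the symplectic reductions. It is the analogue of the Hausel--Thaddeus identity, and holds in each cohomological degree and weight.

The proof factors the duality into two steps. The first exchanges $v$ and $m$ and reflects the Hodge diamond. It uses the $\on{SL}_2$ attached to a holomorphic symplectic form, an idea familiar from compact hyperk\"ahler manifolds \cite{Ve}. Since $\cU_c(D)$ need not be symplectic, we apply it to the cluster variety with principal coefficients. There we lift the $\on{SL}_2$-action to cochains. The Weyl element then exchanges taking the quotient by a torus with taking the fiber of a map to a torus.

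The second step changes the lattices and exchanges $\gamma$ with $\kappa$, one prime at a time. Modulo $p$, the substitution $x_i\mapsto x_i^{p^{a_i}}$ commutes with mutation, and the nearby cycles of a Kummer sheaf of $p$-power order are supported on a twisted sector of the dual. Substitutions of this kind are used tropically in \cite{ABHL}. The use of inseparable isogenies to compare Langlands dual spaces goes back to Friedlander \cite{Fr}.

Our results have three limitations. We do not treat exchange matrices that are not sink-recurrent. For special $c$, the theorem concerns the semistable open part of $\cA_c$ and not the whole singular variety. Finally, we prove equalities of dimensions and do not construct a canonical isomorphism.

\subsection{Structure of the article}
Section \ref{sec: prelim} collects what we need about Kummer sheaves and nearby cycles. Section \ref{sec: cluster} defines the stacks $\cU_c(D)$, reduces their cohomology to simple charts, and states the main theorems. The two steps of the duality occupy Sections \ref{sec: rotation} and \ref{sec: frobenius}. They are combined in Section \ref{sec: proof}.

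\section{Weights, Kummer sheaves and nearby cycles}\label{sec: prelim}
\subsection{Weights and monodromy}
We use two realizations: complex cohomology with its mixed Hodge structure \cite{Sa}, and $\overline\Q_\ell$-cohomology with its Galois action. In the second, the ground field is a number field or a $p$-adic field, and we enlarge it whenever convenient. The constant sheaf is denoted $\one$. An object is \emph{Tate} if it is an iterated extension of objects $\one(-r)$. In a Tate Hodge structure the multiplicity of $\one(-r)$ is $\dim\Gr^r_F$. The comparison isomorphism for the cohomology of a variety respects weights \cite{De}. Hence the multiplicities agree when both realizations are Tate.

If $H=\Gm^I$ acts on $X$, put
\[
X_H=(X\times E)/H,\qquad E=(\mathbb A^q\setminus\{0\})^I.
\]
This is a Zariski locally trivial $X$-bundle over $(\mathbb P^{q-1})^I$. For large $q$, it computes the cohomology of $[X/H]$ in any given range of degrees.

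Let $T$ be a split torus of dimension $g$ with coordinates $c_i$. For $\kappa\in X^*(T)\otimes\Q/\Z$, let $L_\kappa$ be the Kummer sheaf of $c^\kappa$. Let $\cL_q$ be the logarithm sheaf, that is, the group algebra of $\pi_1(T,1)$ modulo the $q$-th power of its augmentation ideal. It is an iterated extension of sheaves $\one(j)$, and its $\ell$-adic version is lisse on $T_{\Z[1/\ell]}$. Its de Rham version is
\[
\mathcal O_T\otimes\C[\nu_1,\dots,\nu_g]/(\nu)^q,\qquad \nabla=d+\sum\nu_i\dlog c_i,
\]
with $\nu_i$ in Hodge degree $-1$. Pull-backs of these sheaves keep the same names.

\begin{lemma}\label{lem: log}
Let $\pi:X\to T$ be a morphism such that each $R^j\pi_*\one$ is an iterated extension of sheaves $L_\kappa(-r)$. Fix $j,r,\kappa$. For large $q$, the multiplicity of $L_{-\kappa}(-r)$ in $R^j\pi_*\one$ equals the multiplicity of $\one(-r-g)$ in $H^{j+g}(X,L_\kappa\otimes\cL_q)$.
\end{lemma}
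\begin{proof}
The cohomology $H^*(T,L_{\kappa'}\otimes\cL_q)$ vanishes for $\kappa'\ne0$. For $\kappa'=0$ it is computed by the Koszul complex of $\nu_1,\dots,\nu_g$ on the truncated polynomial ring. In a fixed range of weights and for large $q$, the truncation has no effect. Only $\one(-g)$ in degree $g$ remains. Now apply the Leray spectral sequence.
\end{proof}

\subsection{Specialization}
Let $F$ be a $p$-adic field with residue field $k_F$, and let $\ell\ne p$. Let $X$ be of finite type over $\mathcal O_F$, and write $\Psi$ for nearby cycles. We say that a complex $\cG$ on $X_F$ \emph{specializes} if the natural map
\[
H^*(X_{\bar F},\cG)\longrightarrow H^*(X_{\bar k_F},\Psi\cG)
\]
is bijective. This property is preserved by extensions, direct summands, finite direct images and Mayer--Vietoris sequences. It is preserved by external products, because $\Psi$ commutes with them \cite[4.7]{Il}. The constant sheaf specializes if $X$ has a compactification over $\mathcal O_F$ that is smooth near the boundary, with boundary a relative normal crossings divisor \cite[XIII, \S2.1]{SGA}.

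Our local model is the smooth surface
\[
W=\on{Spec}\Z[x,\bar x,y^{\pm1}]/(x\bar x-1-y),
\]
with the section $o=\{x=\bar x=0\}$. For $\kappa\in\Q/\Z$, the sheaf $L_\kappa$ on $W$ is pulled back along $y$.

\begin{lemma}\label{lem: node}
(a) We have $H^j(W)=\one(-j)$ for $j=0,1,2$, with generators $1$, $\dlog y$ and $\dlog x\wedge\dlog y$. For $\kappa\ne0$, the cohomology of $L_\kappa$ is $\one(-1)$, placed in degree $2$.

(b) Every $L_\kappa$ specializes, both on $W$ and on $\Gm$.

(c) Let $\kappa\neq0$ have $p$-power order. Then $\Psi L_\kappa=0$ on $\Gm$, and $\Psi L_\kappa=\one_o(-1)[-2]$ on $W$.
\end{lemma}
\begin{proof}
Part (a) follows from the Gysin sequence of $\{x=0\}\cong\mathbb A^1$, whose complement is $\Gm^2$.

Let $a$ be the order of $\kappa$. The sheaf $L_\kappa$ is a summand of the direct image of $\one$ from $W_a=\{x\bar x=1+u^a,\ u\ne0\}$. Compactify $W_a$ by the conic bundle $X\bar X=(u_0^a+u_1^a)Z^2$ over $\mathbb P^1$. The boundary consists of two disjoint sections and two smooth fibers, and the projection to $\mathbb P^1$ is smooth near it. This proves (b) for $W$.

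If $a$ is a power of $p$, then $W_a\to W$ is a universal homeomorphism on special fibers. Away from $x=\bar x=0$, both schemes are smooth over $\mathcal O_F$. On this locus the nearby cycles of the direct image are therefore $\one$, which is accounted for by the summand $L_0$. So $\Psi L_\kappa$ is supported at $o$, and (a) and (b) determine its stalk. The same arguments apply to $\Gm$.
\end{proof}

\section{Cluster varieties and their Langlands duals}\label{sec: cluster}
\subsection{Cluster data}
Fix a finite set $I$ with $g$ elements. Fix a $g$-dimensional $\Q$-vector space $V$ with a skew-symmetric form $\beta$, which may be degenerate.

\begin{definition}
A \emph{cluster datum} $D=(e,e^\vee,N,v,m)$ of dimension $n$ consists of:
\begin{itemize}
\item bases $(e_i)_{i\in I}$ and $(e_i^\vee)_{i\in I}$ of $V$ with $e_i=d_ie_i^\vee$ and $d_i>0$, spanning lattices $\Lambda$ and $\Lambda^\vee$;
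\item a lattice $N$ of rank $n$, with dual $M$;
\item linear maps $v:V\to N_\Q$ and $m:V\to M_\Q$ such that
\[
v(\Lambda)\subset N,\qquad m(\Lambda^\vee)\subset M,\qquad \langle m(\lambda'),v(\lambda)\rangle=\beta(\lambda,\lambda').
\]
\end{itemize}
Its exchange matrix $B$ has entries $b_{ij}=\beta(e_i,e_j^\vee)\in\Z$. Its \emph{Langlands dual} is $D^\vee=(e^\vee,e,M,m,-v)$, which has exchange matrix $-B^{T}$.
\end{definition}

Put $T=\on{Spec}\Z[t^\lambda:\lambda\in\Lambda^\vee]$ and $t_j=t^{e_j^\vee}$. Take variables $x_i$ for $i\in I$, and put $y_j=t_j\prod_ix_i^{b_{ij}}$. With $[a]_+=\max(a,0)$, mutation at $k$ is given by
\begin{equation}\label{eq: mutation}
e_k'=-e_k,\qquad e_i'=e_i+[-b_{ik}]_+e_k,\qquad x_k'=\frac{1+y_k}{x_k}\prod_jx_j^{[-b_{jk}]_+},
\end{equation}
where $i\ne k$. The other $x_i$ and all $d_i$ are unchanged. The lattices $\Lambda$ and $\Lambda^\vee$ are preserved, and $B$ and the $y_j$ change by the usual rules \cite{FZ}. A \emph{seed} $\Sigma$ is the result of a sequence of mutations.

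Let $\cP$ be the spectrum of the ring generated over $\Z$ by the $t^\lambda$ and the $x_i$ of all seeds. This ring is the cluster algebra with invertible principal coefficients; our cluster variables differ from those of \cite{FZ} by monomials in $t$.

Let $T_N=\on{Spec}\Z[w^\mu:\mu\in M]$. The torus $H=\Lambda\otimes\Gm$ acts on $\cP\times T_N$ through the grading
\[
\deg x_i=e_i^*,\qquad \deg t^\lambda=-\beta(\,\cdot\,,\lambda),\qquad \deg w^\mu=-\langle\mu,v(\,\cdot\,)\rangle.
\]
These formulas hold in every seed. The functions $y_j$ are invariant, and so is the map
\[
\pi:\cP\times T_N\longrightarrow T,\qquad \pi^*t^\lambda=t^\lambda w^{-m(\lambda)}.
\]

Put $K=\ker v+\ker m$. It lies in the radical of $\beta$ and is the same for $D$ and $D^\vee$. Let $H_K\subset H$ be the corresponding subtorus, and fix $\theta\in K^*$. A point of an affine $H$-scheme $O$ is \emph{semistable} if it is not a zero of some homogeneous function whose degree restricts on $K$ to a positive multiple of $\theta$. Write $O^\theta$ for the semistable locus.

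\begin{definition}
For $c\in T(\C)$, put $\cU_c(D)=\big[\big(\pi^{-1}(c)\cap(\cP^\theta\times T_N)\big)/H\big]$.
\end{definition}

\begin{example}\label{ex: FG}
Let $\widetilde B$ be an $n\times g$ extended exchange matrix with $b_{ij}d_j=-b_{ji}d_i$ for $i,j\le g$. Take $N=\Z^n$. Let $v(e_i)$ be the $i$-th basis vector, and let $m(e_j^\vee)$ be the $j$-th column of $\widetilde B$. Then $H$ acts freely on $T_N$. The quotient $\cA_c=\pi^{-1}(c)/H$ is the base change of $\cP$ along $t_k=c_k\prod_{j>g}w_j^{b_{jk}}$. For $c=1$ it is the usual cluster variety. For general $c$ it equals $\cU_c(D)$, by Proposition \ref{prop: geometry}(b) below.

For the dual datum, translation in the second factor identifies all fibers of $\pi$. We put $\cX_\theta^\vee=\cU_1(D^\vee)$. This is the GIT version of the presentation of the $\cX$-variety as a torus quotient of the variety with principal coefficients \cite{GHK}.
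\end{example}

\subsection{Reduction to simple faces}
A \emph{face} is a pair $\mathsf f=(\Sigma,S)$ consisting of a seed and a subset $S\subset I$. Let $\cP_{\mathsf f}\subset\cP$ be the locus where $x_j\ne0$ for all $j\notin S$. It does not change under mutation at elements of $S$. The face is \emph{isolated} if $b_{ij}=0$ for all $i,j\in S$. In that case, by \cite[\S3.2 and \S4.1]{Mu},
\begin{equation}\label{eq: chart}
\cP_{\mathsf f}\cong W^S\times(\Gm^2)^{I\setminus S}.
\end{equation}
The coordinates are $x_i$, $\bar x_i=(1+y_i)/x_i$, $y_i$ for $i\in S$, and $x_j,t_j$ for $j\notin S$. An isolated face is \emph{simple} if $K\cap V_S=0$, where $V_S$ is the span of the $e_i$ with $i\in S$.

\begin{definition}[\cite{GLSS}]\label{def: sink}
The \emph{sink-recurrent} matrices form the smallest class that contains the zero matrices, is closed under mutation, and satisfies the following rule. Suppose $b_{jk}\geq0$ for all $j$, and put $R=\{j:b_{jk}>0\}$. If the principal submatrices obtained by deleting $\{k\}$ and by deleting $R\cup\{k\}$ are in the class, then so is $B$.
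\end{definition}

From now on $B$ is sink-recurrent. This condition depends only on the signs of the entries along mutation sequences. It is therefore preserved by Langlands duality, and by all rescalings of the bases used below.

Call a collection $\mathcal C$ of $H$-stable open subschemes of $\cP$ \emph{closed} if it satisfies two conditions.
\begin{enumerate}
\item[(i)] Suppose $O_2\subset O$, $O_{12}\subset O_1$ and $O\setminus O_2=O_1\setminus O_{12}$. If $O_1,O_2,O_{12}\in\mathcal C$, then $O\in\mathcal C$.
\item[(ii)] Suppose the extension by zero $\Z_O$ has a finite left resolution by finite sums of sheaves $\Z_{O'}$ with $O'\in\mathcal C$, whose maps are integer matrices of inclusions. Then $O\in\mathcal C$.
\end{enumerate}
In (i), excision identifies the cohomology of the pairs $(O,O_2)$ and $(O_1,O_{12})$. In (ii), the resolution gives a spectral sequence. Both constructions also apply to direct images. They are compatible with Hodge structures, Galois actions, cup products, base change maps and specialization maps. For this reason, each cohomological property to which we apply the next proposition defines a closed collection.

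\begin{prop}\label{prop: devissage}
(a) Finitely many isolated faces cover $\cP$.

(b) For $\theta$ outside a finite union of hyperplanes, every closed collection that contains $\cP_{\mathsf f}$ for all simple faces $\mathsf f$ also contains $\cP^\theta$.
\end{prop}
\begin{proof}
We prove both statements for $\cP_{\mathsf f}$, where $\mathsf f=(\Sigma,S)$ and the principal submatrix on $S$ is the direct sum of a sink-recurrent matrix and a zero matrix. Here $\cP_{\mathsf f}^\theta$ is defined using the functions on $\cP_{\mathsf f}$. We argue by induction on Definition \ref{def: sink}.

Let $k$ and $R$ be as in that definition. Obtain $\mathsf f_1$, $\mathsf f_2$, $\mathsf f_{12}$ by removing $\{k\}$, $R$, $R\cup\{k\}$ from $S$. The induction hypothesis applies to all three. On $\cP_{\mathsf f}$ the functions $y_k$ and $(1+y_k)/x_k$ are regular, and
\[
\{y_k\ne0\}=\cP_{\mathsf f_2},\qquad \{y_k=0\}\subset\{1+y_k\ne0\}\subset\cP_{\mathsf f_1}.
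\]
This gives (a). Inverting an invariant function does not affect semistability. Applying this to $y_k$ and to $1+y_k$, we find
\[
\cP^\theta_{\mathsf f_2}\subset\cP_{\mathsf f}^\theta,\qquad \cP^\theta_{\mathsf f_{12}}\subset\cP^\theta_{\mathsf f_1},\qquad \cP_{\mathsf f}^\theta\setminus\cP^\theta_{\mathsf f_2}=\cP^\theta_{\mathsf f_1}\setminus\cP^\theta_{\mathsf f_{12}}.
\]
Condition (i) now reduces (b) to finitely many isolated faces.

Let $\mathsf f$ be one of them, and put $\chi_i=e_i^*|_K$. We require that $\theta$ lie in no proper subspace of $K^*$ spanned by some of the $\chi_i$. Consider the non-empty affine space
\[
A=\Big\{a\in\mathbb R^S:\ \sum_{i\in S}a_i\chi_i\equiv\theta \bmod \on{span}(\chi_j:j\notin S)\Big\}.
\]
For $a\in A$, let $O_a\subset\cP_{\mathsf f}$ be the locus where $x_i\ne0$ whenever $a_i>0$, and $\bar x_i\ne0$ whenever $a_i<0$. This is the open set of an isolated face with index set $\{i:a_i=0\}$, in the seed mutated at the indices with $a_i<0$. Our requirement on $\theta$ makes this face simple. By \eqref{eq: chart}, the $O_a$ have union $\cP_{\mathsf f}^\theta$.

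For a point $z$, the set $A_z=\{a:z\in O_a\}$ is a closed convex polyhedron, and only finitely many such polyhedra occur. Intersect $A$ with a cube that meets all the non-empty ones, and subdivide by the coordinate hyperplanes. The set $O_a$ is constant on each open cell and can only grow on its boundary. The sheaves $\Z_{O_a}$ therefore form a cellular chain complex. Its stalk at $z$ is the chain complex of the intersection of $A_z$ with the cube. So it resolves $\Z_{\cP_{\mathsf f}^\theta}$, and (ii) applies.
\end{proof}

We call such $\theta$ \emph{generic}, and assume it from now on. The excluded subspaces do not change when the bases are rescaled.

\subsection{Sectors and the main theorems}
A \emph{sector} of $D$ is a pair $(\gamma,\kappa)\in V/\Lambda\times V/\Lambda^\vee$ with $v(\gamma)\subset N$ and $m(\kappa)\subset M$. In a given seed, $\supp\gamma$ is the set of $i$ for which the $e_i$-coordinate of $\gamma$ is non-zero in $\Q/\Z$. We define $\supp\kappa$ in the same way, using $e_i^\vee$.

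The element $\gamma$ generates a finite diagonalizable subgroup of $H$ that acts trivially on $T_N$ and on the $t^\lambda$. Let $\cP^\gamma$ be its fixed scheme. On an isolated face, it is empty unless $\supp\gamma\subset S$. In that case it is given by
\begin{equation}\label{eq: fixed}
x_i=\bar x_i=0\qquad(i\in\supp\gamma).
\end{equation}
Let $Y_{\gamma,\alpha}$ be the part of $\cP^\gamma\cap\cP^\theta$ of codimension $2\alpha$.

\begin{prop}\label{prop: geometry}
(a) For every $c$, the stack $\cU_c(D)$ is a smooth separated Deligne--Mumford stack of dimension $n$. Its inertia stack is the union of the fibers over $c$ of the stacks $[Y_{\gamma,\alpha}\times T_N/H]$, and such a fiber has age $\alpha$.

(b) If $\ker v\subset\ker m$ and $c$ is general, then $\pi^{-1}(c)\subset\cP^\theta\times T_N$.

(c) For $\pi:(Y_{\gamma,\alpha}\times T_N)_H\to T$, the sheaves $R^j\pi_*\one$ commute with base change. They are iterated extensions of sheaves $L_{-\kappa}(-r)$ with $(\gamma,\kappa)$ a sector.
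\end{prop}
\begin{proof}
Let $\mathsf f$ be simple. Consider the torus acting on $\cP_{\mathsf f}\times T_N$ by translating $T_N$ and rescaling the $t_j$ with $j\notin S$. It commutes with $H$. Since $m$ is injective on $V_S$, it acts transitively on $T$ through $\pi$. Hence $\pi$ is smooth on this chart, and becomes a product after base change by an isogeny onto $T$. The same holds on the fixed loci. Since $K\cap V_S=0$, the stabilizers of $H_K$ on $\cP_{\mathsf f}$ are finite.

(a) By Proposition \ref{prop: devissage}, $\cP^\theta$ is contained in a union of simple faces. So all semistable points are stable, and $H_K$ acts properly on $\cP^\theta$. The identity component of the kernel of $H\to T_N$ lies in $H_K$. Hence $H$ acts properly on $\cP^\theta\times T_N$. By \eqref{eq: fixed}, the eigenvalues of $\gamma$ on the normal bundle come in $\alpha$ mutually inverse pairs. The age is therefore $\alpha$.

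(b) Let $(z,w)\in\pi^{-1}(c)$ with $z$ unstable. Then $z$ has a limit $z_0$ under a non-trivial one-parameter subgroup of $H_K$. The point $z_0$ lies in one of finitely many isolated faces. If $J$ is the set of $i$ with $x_i=\bar x_i=0$ at $z_0$, then $K\cap V_J\ne0$. For each such face and each such $J$, fix a non-zero $\lambda=\sum_{i\in J}\lambda_ie_i^\vee$ in $K\cap\Lambda^\vee$. Then $t^\lambda=\prod y_i^{\lambda_i}$ equals $\pm1$ at $z_0$, and hence at $z$. As $m(\lambda)=0$, we get $c^\lambda=\pm1$. This excludes only finitely many hypersurfaces in $T$.

(c) Let $\mathsf f$ be isolated and $\kappa\in V/\Lambda^\vee$ arbitrary. Restrict $((\cP^\gamma\cap\cP_{\mathsf f})\times T_N)_H$ to an intersection of standard charts of $(\mathbb P^{q-1})^I$. There it is a product of copies of $W$, $\Gm$ and $\mathbb A^1$, and $L_\kappa$ is an external product of Kummer sheaves. By Lemma \ref{lem: node}(a), its cohomology with coefficients in $L_\kappa$ is Tate. This cohomology vanishes unless $m(\kappa)\subset M$, because of the factor $T_N$.

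If $\mathsf f$ is simple, the trivialization by an isogeny shows that $R\pi_*\one$ is a sum of sheaves $L_{-\kappa}$ tensored with constant complexes, compatibly with base change. By the previous paragraph these complexes are Tate, and they vanish unless $(\gamma,\kappa)$ is a sector. We conclude by Proposition \ref{prop: devissage}.
\end{proof}

\begin{definition}
Let $h^{r,s}_{\gamma,\kappa}(D)$ be the sum over $\alpha$ of the multiplicities of $L_{-\kappa}(\alpha-r)$ in $R^{r+s-2\alpha}\pi_*\one$, where $\pi$ is the map on $[Y_{\gamma,\alpha}\times T_N/H]$.
\end{definition}

These numbers are determined by the weight filtration and the monodromy, so they are the same in both realizations. By Proposition \ref{prop: geometry}, for every $c$,
\begin{equation}\label{eq: total}
h^{r,s}(\cU_c(D))=\sum_{(\gamma,\kappa)}h^{r,s}_{\gamma,\kappa}(D).
\end{equation}
The map $(\gamma,\kappa)\mapsto(\kappa,\gamma)$ is a bijection between the sectors of $D$ and those of $D^\vee$.

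\begin{theorem}\label{thm: main}
Let $D$ be sink-recurrent of dimension $n$, and let $\theta$ be generic. For every sector,
\[
h^{r,s}_{\gamma,\kappa}(D)=h^{n-r,s}_{\kappa,\gamma}(D^\vee).
\]
In particular, $h^{r,s}(\cU_c(D))=h^{n-r,s}(\cU_{c'}(D^\vee))$ for all $c$ and $c'$.
\end{theorem}

\begin{theorem}\label{thm: symplectic}
Keep the hypotheses of Theorem \ref{thm: main}.

(a) If $\ker v=\ker m$, then $h^{r,s}_{\gamma,\kappa}(D)=h^{r,s}_{\kappa,\gamma}(D^\vee)$.

(b) If one of $\ker v$ and $\ker m$ contains the other, then $h^{r,s}(\cU_c(D))$ depends neither on $c$ nor on the generic parameter $\theta$.
\end{theorem}

\section{The symplectic form and reflection of Hodge numbers}\label{sec: rotation}
In this section we work over $\C$. Fix a sector $(\gamma,\kappa)$, and put $Y=Y_{\gamma,\alpha}$. Its dimension is $2\delta$, where $\delta=g-\alpha$. On $Y$, let $L_\kappa$ be the Kummer sheaf of $t^\kappa$. It is $H$-equivariant, because the degree $-\beta(\cdot,\kappa)$ of $t^\kappa$ is integral on $\Lambda$. Since $m(\kappa)\subset M$, its pull-back to $Y\times T_N$ is equivariantly isomorphic to $\pi^*L_\kappa$.

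\subsection{The Lefschetz property}
Put $\xi_i=\dlog x_i$ and $\tau(\lambda)=\dlog t^\lambda$, and extend $\tau$ linearly to $V$. Consider the Gekhtman--Shapiro--Vainshtein form \cite{GSV}
\[
\sigma=\sum_i\xi_i\wedge\tau(e_i)-\frac12\sum_{i,j}\beta(e_i,e_j)\,\xi_i\wedge\xi_j.
\]
Mutation at $k$ changes the $V$-valued form $\sum\xi_ie_i$ by $-e_k\dlog(1+y_k)$. It therefore changes $\sigma$ by $-d_k\dlog(1+y_k)\wedge\dlog y_k=0$. So $\sigma$ has the same expression in every seed.

On an isolated face, $\sigma$ is the sum of the forms
\[
d_i\,\xi_i\wedge\dlog y_i=d_i\,\frac{dx_i\wedge d\bar x_i}{y_i}\qquad(i\in S)
\]
and a non-degenerate invariant form on the torus factor of \eqref{eq: chart}. Thus $\sigma$ is regular on $\cP$. It has logarithmic poles at infinity, since it is a logarithmic form on a dense torus \cite[\S2]{LS}.

For $\lambda\in V\subset\on{Lie}H$, let $\iota_\lambda$ be contraction with the corresponding vector field. The definition of the grading gives
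\begin{equation}\label{eq: contraction}
\iota_\lambda\tau(\lambda')=-\beta(\lambda,\lambda'),\qquad \iota_\lambda\sigma=\tau(\lambda).
\end{equation}

\begin{lemma}\label{lem: lefschetz}
For all $j\geq0$ and all $i$, the map
\[
\sigma^j:\Gr_F^{\delta-j}H^i(Y,L_\kappa)\longrightarrow\Gr_F^{\delta+j}H^{i+2j}(Y,L_\kappa)
\]
is bijective.
\end{lemma}
\begin{proof}
We follow the Mayer--Vietoris argument of \cite{LS}. By Proposition \ref{prop: devissage}, we may replace $\cP^\theta$ by an isolated face. By \eqref{eq: fixed} and the K\"unneth formula, it suffices to treat a torus and $W$, each with a Kummer sheaf. For the torus, the cohomology is either zero or the exterior algebra of a symplectic vector space. For $W$, use Lemma \ref{lem: node}(a).
\end{proof}

\subsection{An $\on{SL}_2$-action on cochains}
Choose an $H$-equivariant smooth projective compactification $\overline Y$ of $Y$ with normal crossings boundary. Choose a finite cover of it by $H$-stable affine open sets. Let $\overline L_\kappa$ be Deligne's extension of $L_\kappa$. Let $C^{r,s}$ be the space of $H$-invariant alternating \v Cech $s$-cochains of $\Omega^r_{\overline Y}(\log)\otimes\overline L_\kappa$. We regard $C$ as a complex in the index $s$. A connected group acts trivially on cohomology, so Hodge theory gives
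\[
H^s(C^{r,\bullet})=\Gr_F^rH^{r+s}(Y,L_\kappa).
\]

The operators $\iota_\lambda$ and $\tau(\lambda)\wedge$ make $C$ a complex of modules over a Clifford algebra $\on{Cl}$. Its generators span $V\otimes\C^2$, and their only non-zero anticommutators are given by \eqref{eq: contraction}. Since $\beta$ is skew-symmetric, these relations are invariant under $\on{SL}_2$. We normalize the action so that the raising operator sends $\iota_\lambda$ to $-\tau(\lambda)$. A Weyl element $\omega$ then acts by
\begin{equation}\label{eq: weyl}
\iota_\lambda\longmapsto-\tau(\lambda),\qquad\tau(\lambda)\longmapsto\iota_\lambda.
\end{equation}

The Borel subgroup $\mathsf B\subset\on{SL}_2$ acts on $C$: the diagonal torus has weight $r-\delta$ on $C^{r,s}$, and the raising operator is $\sigma\wedge$. By \eqref{eq: contraction} we have $[\sigma\wedge,\iota_\lambda]=-\tau(\lambda)\wedge$. So $C$ is a complex of $\mathsf B$-equivariant $\on{Cl}$-modules.

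\begin{lemma}\label{lem: sl2}
There is a bounded complex $\widetilde C$ of $\on{SL}_2$-equivariant $\on{Cl}$-modules with a $\on{Cl}$-linear, weight-preserving quasi-isomorphism $\widetilde C\to C$.
\end{lemma}
\begin{proof}
We use derived induction from $\mathsf B$ to $\on{SL}_2$. For a rational $\mathsf B$-module $U$, view $\C[\on{SL}_2]\otimes U$ as a space of functions $\phi:\on{SL}_2\to U$. Let $b\in\mathsf B$ act by $(b\phi)(a)=b\,\phi(ab)$. Let $\mathcal I(U)$ be the two-term complex
\[
(\C[\on{SL}_2]\otimes U)_0\longrightarrow(\C[\on{SL}_2]\otimes U)_2
\]
given by the raising operator on the indicated weight spaces. It is exact in $U$, and $\on{SL}_2$ acts on it by left translation. Evaluation of the first term at the identity is a weight-preserving map $\mathcal I(U)\to U$.

Suppose that $U$ extends to an $\on{SL}_2$-module. Then so does $\C[\on{SL}_2]\otimes U$. The displayed map is thus surjective, and its kernel is the space of invariants, which evaluation identifies with $U$. So $\mathcal I(U)\to U$ is a quasi-isomorphism.

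By Lemma \ref{lem: lefschetz}, each $H^s(C)$ extends to an $\on{SL}_2$-module. Hence the total complex $\widetilde C$ of $\mathcal I(C)$ maps quasi-isomorphically to $C$. Let $\eta\in\on{Cl}$ act by $(\eta\phi)(a)=(a^{-1}\eta)\,\phi(a)$. This action commutes with $\mathsf B$, is $\on{SL}_2$-equivariant, and is compatible with evaluation.
\end{proof}

\subsection{Exchanging quotients and fibers}
Form the bigraded space
\[
\cK(D)=C\otimes{\textstyle\bigwedge}M_\C\otimes\C[u_i,\nu_i:i\in I].
\]
Here $M$, $u_i$, $\nu_i$ have bidegrees $(1,0)$, $(1,1)$, $(-1,1)$. With the usual sign rule, give it the differential of bidegree $(0,1)$
\begin{equation}\label{eq: differential}
\check d+\sum_iu_i\big(\iota_{e_i}-\iota_{v(e_i)}\big)+\sum_i\nu_i\big(\tau(e_i)-m(e_i)\big)\wedge,
\end{equation}
where $\check d$ is the \v Cech differential.

\begin{lemma}\label{lem: cartan}
The contribution of $Y$ to $h^{r,s}_{\gamma,\kappa}(D)$ is $\dim H^{r+\delta,\,s-\alpha}(\cK(D))$.
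\end{lemma}
\begin{proof}
By Lemma \ref{lem: log}, it suffices to show that for fixed $a,b$ and large $q$,
\[
H^{a,b}(\cK(D))\cong\Gr_F^aH^{a+b}\big((Y\times T_N)_H,\ L_\kappa\otimes\cL_q\big).
\]
Let $\overline T_N$ be a smooth projective toric compactification of $T_N$. The coefficient sheaf is a summand of an admissible variation of mixed Hodge structure. By \cite{Sa}, the right side is therefore computed by the associated graded of its logarithmic de Rham complex on $(\overline Y\times\overline T_N)_H$. After rescaling the $\nu_i$, the differential of this graded complex is the last term of \eqref{eq: differential}.

We compute its hypercohomology with the Cartan model, as in \cite[\S7]{Te}. That is, we resolve forms on the quotient by invariant forms on $\overline Y\times\overline T_N\times E$ tensored with $\C[u_i]$, the differential being contraction. This gives the middle term of \eqref{eq: differential}. The factor $\overline T_N$ contributes $\bigwedge M_\C$.

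The group $H$ acts trivially on the logarithmic Hodge cohomology of the first two factors. So only the invariant Hodge cohomology of $E$ contributes, and in sheaf cohomological degrees below $q-1$ this consists of the constants. Finally, the truncation $(\nu)^q=0$ does not affect a fixed bidegree when $q$ is large.
\end{proof}

\begin{prop}\label{prop: rotation}
There is a lattice $N^\sharp\subset M_\Q$ such that $D^\sharp=(e,e^\vee,N^\sharp,m,-v)$ is a cluster datum with sector $(\gamma,\kappa)$. For any such lattice,
\[
h^{r,s}_{\gamma,\kappa}(D)=h^{n-r,s}_{\gamma,\kappa}(D^\sharp).
\]
\end{prop}
\begin{proof}
For $\lambda\in\Lambda+\Z\gamma$ and $\lambda'\in\Lambda^\vee+\Z\kappa$ we have
\[
\langle m(\lambda),v(\lambda')\rangle=-\langle m(\lambda'),v(\lambda)\rangle\in\Z.
\]
So we may take $N^\sharp=m(\Lambda+\Z\gamma)+aM$ for a sufficiently divisible integer $a$.

The data $D$ and $D^\sharp$ have the same $\cP$, $H$, $K$, $Y$ and $C$. The differential of $\cK(D^\sharp)$ is
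\[
\check d+\sum_iu_i^\sharp\big(\iota_{e_i}-\iota_{m(e_i)}\big)+\sum_i\nu_i^\sharp\big(\tau(e_i)+v(e_i)\big)\wedge.
\]
In both complexes we may replace $C$ by $\widetilde C$. Indeed, the filtration by polynomial degree is finite in each bidegree, and its graded pieces are sums of shifts of $C$.

Both $\bigwedge M_\C$ and $\bigwedge N_\C$ are the spin module of $N_\C\oplus M_\C$. Hence there is an isomorphism $\Phi$ between them that sends degree $j$ to degree $n-j$, contraction by $N$ to multiplication by $N$, and multiplication by $M$ to contraction by $M$. Consider $\omega\otimes\Phi$, together with the substitution $u_i\mapsto-\nu_i^\sharp$, $\nu_i\mapsto u_i^\sharp$. By \eqref{eq: weyl}, it carries one differential to the other, up to a global sign on the internal differential of $\widetilde C$. That sign does not affect cohomology. The map sends bidegree $(a,b)$ to $(2\delta+n-a,b)$. Now apply Lemma \ref{lem: cartan} and sum over $\alpha$.
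\end{proof}

\section{Frobenius isogenies of cluster varieties}\label{sec: frobenius}
Fix a prime $p$. Write $\gamma=\gamma_p+\gamma_{p'}$ for the decomposition of a torsion element into its $p$-primary and prime-to-$p$ parts. Put $f_i=p^{\on{ord}_p(d_i)}$. Suppose that
\[
D^\dagger=\big((e_i/f_i),\ (f_ie_i^\vee),\ N^\dagger,\ v,\ m\big)
\]
is a cluster datum with $N^\dagger[1/p]=N[1/p]$. Its lattices $\Lambda^\dagger$ and $\Lambda^{\dagger\vee}$ agree with $\Lambda$ and $\Lambda^\vee$ away from $p$. At $p$ they agree with $\Lambda^\vee$ and $\Lambda$. A sector $(\gamma,\kappa)$ of $D$ therefore determines
\[
\gamma^\dagger=\gamma_{p'}+\kappa_p\in V/\Lambda^\dagger,\qquad \kappa^\dagger=\kappa_{p'}+\gamma_p\in V/\Lambda^{\dagger\vee}.
\]

\subsection{The special fibers}
\begin{lemma}\label{lem: perfect}
The reductions modulo $p$ of $\cP$ and $\cP^\dagger$ have the same perfection. The identification matches gradings, faces, semistable loci, the functions $t^\lambda$, and the loci $x_i=\bar x_i=0$ in isolated faces.
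\end{lemma}
\begin{proof}
By Proposition \ref{prop: devissage}(a), the scheme $\cP_{\mathbb F_p}$ is smooth. The reduction of an isolated face is irreducible and contains the torus of its seed. The tori of two adjacent seeds lie in a common isolated face. So $\cP_{\mathbb F_p}$ is integral, and its ring is the subring of $\mathbb F_p(t,x)$ generated by the $t^\lambda$ and the cluster variables. The same holds for $\cP^\dagger$.

Identify the perfect closures of the two function fields by $x_i^\dagger=x_i^{f_i}$, keeping $t^\lambda$ for $\lambda\in\Lambda^\vee[1/p]$. Since $b_{ij}^\dagger=b_{ij}f_j/f_i$, we have $y_j^\dagger=y_j^{f_j}$. In characteristic $p$,
\[
1+y_k^{f_k}=(1+y_k)^{f_k}.
\]
By \eqref{eq: mutation}, the relations $e_i^\dagger=e_i/f_i$ and $x_i^\dagger=x_i^{f_i}$ then persist in every seed. All the assertions follow.
\end{proof}

\subsection{Exchanging twisted sectors and monodromy}
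\begin{prop}\label{prop: frobenius}
If $(\gamma^\dagger,\kappa^\dagger)$ is a sector of $D^\dagger$, then $h^{r,s}_{\gamma,\kappa}(D)=h^{r,s}_{\gamma^\dagger,\kappa^\dagger}(D^\dagger)$.
\end{prop}
\begin{proof}
Fix $r,s$, a large $q$, a prime $\ell\ne p$ and a large $p$-adic field $F$. Over $\mathcal O_F$, put $X=(\cP^\theta\times T_N)_H$ and $X_\alpha=(Y_{\gamma,\alpha}\times T_N)_H$. On $X_F$ consider
\[
\cG=\bigoplus_\alpha(L_\kappa\otimes\cL_q)|_{X_\alpha}(-\alpha)[-2\alpha].
\]
By Lemma \ref{lem: log}, $h^{r,s}_{\gamma,\kappa}(D)$ is the multiplicity of $\one(-r-g)$ in the Galois module $H^{r+s+g}(X_{\bar F},\cG)$. Note that distinct Tate twists remain distinct over every finite extension of $F$.

\emph{Step 1: $\cG$ specializes.} We may drop the unipotent sheaf $\cL_q$. By Proposition \ref{prop: devissage}, we may replace $\cP^\theta$ by an isolated face. Over the intersections of standard charts of $(\mathbb P^{q-1})^I$, we then have an external product of Kummer sheaves on copies of $W$, $\Gm$ and $\mathbb A^1$. Apply Lemma \ref{lem: node}(b).

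\emph{Step 2: the nearby cycles.} The sheaf $L_{\kappa_{p'}}\otimes\cL_q$ is lisse on $X$, so it can be taken out of $\Psi$. It remains to compute the nearby cycles of $L_{\kappa_p}$ on $\cP^\gamma$. Work on an isolated face with $\supp\gamma\subset S$, and put
\[
J=\supp\gamma\cup\supp\kappa_p=\supp\gamma_{p'}\cup\supp\gamma_p\cup\supp\kappa_p.
\]

Suppose that $\supp\kappa_p$ contains some $j\notin S$. Then $L_{\kappa_p}$ is non-trivial along the coordinate $t_j$ of \eqref{eq: chart}. Its nearby cycles vanish by Lemma \ref{lem: node}(c).

Otherwise, write $\kappa_p=\sum_{i\in S}a_ie_i^\vee$. Then
\[
t^{\kappa_p}=\prod_{i\in S}y_i^{a_i}\prod_{j\notin S}x_j^{-\beta(e_j,\kappa_p)}.
\]
The exponents of the $x_j$ are integers, because $m(\kappa_p)\subset M$. So $L_{\kappa_p}$ is the external product of the sheaves $L_{a_i}$ on the factors $W$. By Lemma \ref{lem: node}(c) and \eqref{eq: fixed}, its nearby cycles are the constant sheaf on $\{x_i=\bar x_i=0: i\in J\}$. There is one twist and shift $(-1)[-2]$ for each element of $J\setminus\supp\gamma$.

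Locally on $(\mathbb P^{q-1})^I$, the scheme $X$ is the product of $\cP^\theta$ with a smooth scheme. So the support of $\Psi\cG$ is smooth. Let $Z$ be a component of it, of codimension $2\zeta$ in $X_{\bar k_F}$. On $Z$, the nearby cycles of $L_{\kappa_p}$ form a shifted rank one local system, which we have just trivialized Zariski locally. A trivialization on one dense open subset extends to the smooth variety $Z$. Thus, Galois equivariantly,
\begin{equation}\label{eq: nearby}
\Psi\cG\cong\bigoplus_Z(L_{\kappa_{p'}}\otimes\cL_q)|_Z(-\zeta)[-2\zeta].
\end{equation}

\emph{Step 3: comparison.} By Lemma \ref{lem: perfect}, the special fibers of $X$ and $X^\dagger$ have the same perfection. Here we also raise the coordinates of the $i$-th factor of $E$ to the power $f_i$. Their \'etale sites are therefore identified, compatibly with the maps to $T$ and $T^\dagger$. The sheaves $L_{\kappa_{p'}}$ and $\cL_q$ depend only on $\Lambda^\vee[1/p]$, so they correspond. In every seed, the set $J$ is symmetric in $\gamma_p$ and $\kappa_p$. So the supports correspond as well. By \eqref{eq: nearby}, we get $\Psi\cG\cong\Psi\cG^\dagger$. Step 1 then gives an isomorphism of Galois modules
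\[
H^*(X_{\bar F},\cG)\cong H^*(X^\dagger_{\bar F},\cG^\dagger).\qedhere
\]
\end{proof}

\section{Topological mirror symmetry for cluster varieties}\label{sec: proof}
\subsection{Proof of mirror symmetry}
\begin{proof}[Proof of Theorem \ref{thm: main}]
Fix a sector $(\gamma,\kappa)$, and choose $D^\sharp$ as in Proposition \ref{prop: rotation}. The data $D^\sharp$ and $D^\vee$ have the same rational vector spaces and the same maps $m$ and $-v$. They differ only in their bases and lattices.

For a finite set $P$ of primes, let $d_{i,P}$ be the $P$-part of $d_i$. Let $N_P\subset M_\Q$ be the lattice that agrees with $M$ at the primes in $P$, and with $N^\sharp$ at all other primes. Put
\[
D_P=\big((e_i/d_{i,P}),\ (d_{i,P}e_i^\vee),\ N_P,\ m,\ -v\big).
\]
Let $(\gamma^P,\kappa^P)$ be obtained from $(\gamma,\kappa)$ by exchanging the $p$-primary parts for all $p\in P$.

The integrality conditions on a datum and on a sector can be checked one prime at a time. At each prime they are those for $D^\vee$ with $(\kappa,\gamma)$, or those for $D^\sharp$ with $(\gamma,\kappa)$. Hence $D_P$ is a cluster datum with sector $(\gamma^P,\kappa^P)$. It is sink-recurrent, and $\theta$ is generic for it.

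By Proposition \ref{prop: frobenius}, the number $h^{r,s}_{\gamma^P,\kappa^P}(D_P)$ does not change when a prime is added to $P$. For $P=\emptyset$ we have $D^\sharp$ with the sector $(\gamma,\kappa)$. For large $P$ we have $D^\vee$ with the sector $(\kappa,\gamma)$. Therefore
\begin{equation}\label{eq: isogeny}
h^{r,s}_{\gamma,\kappa}(D^\sharp)=h^{r,s}_{\kappa,\gamma}(D^\vee).
\end{equation}
Together with Proposition \ref{prop: rotation}, this proves the first assertion. The second follows from \eqref{eq: total}.
\end{proof}

Theorem \ref{thm: intro} is the special case described in Example \ref{ex: FG}.

\subsection{The symplectic case and independence of parameters}
\begin{proof}[Proof of Theorem \ref{thm: symplectic}]
(a) For $\lambda\in V$ and $z\in N_\Q$, put
\[
Q(v(\lambda),z)=-Q(z,v(\lambda))=\langle m(\lambda),z\rangle.
\]
This is well defined because $\ker v\subset\ker m$ and $\beta$ is skew-symmetric. Extend $Q$ to a skew-symmetric form on $N_\Q$. Since $\ker m\subset\ker v$, the radical of $Q$ meets $v(V)$ trivially. Choose a complement of the radical containing $v(V)$. Add to $Q$ a non-degenerate bilinear form on the radical, extended by zero on this complement.

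The resulting form is non-degenerate. It defines an isomorphism $\varphi:N_\Q\to M_\Q$ with $\varphi v=m$ and $\varphi^Tv=-m$. Thus $\varphi$ identifies $\cK(D)$ with $\cK(D^\sharp)$, preserving bidegrees. By Lemma \ref{lem: cartan}, we have $h^{r,s}_{\gamma,\kappa}(D)=h^{r,s}_{\gamma,\kappa}(D^\sharp)$. Now use \eqref{eq: isogeny}.

(b) Independence of $c$ is \eqref{eq: total}. If $\ker v\subset\ker m$, then for general $c$ the stack $\cU_c(D)$ does not depend on $\theta$, by Proposition \ref{prop: geometry}(b). The opposite inclusion reduces to this case by Theorem \ref{thm: main}.
\end{proof}

\end{document}
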